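\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}{{\bf a}}\newcommand{\bv}{{\bf b}}\newcommand{\cv}{{\bf c}}
\newcommand{\dv}{{\bf d}}\newcommand{\ev}{{\bf e}}\newcommand{\gv}{{\bf g}}
\newcommand{\hv}{{\bf h}}\newcommand{\vv}{{\bf v}}\newcommand{\wv}{{\bf w}}
\newcommand{\xv}{{\bf x}}\newcommand{\yv}{{\bf y}}\newcommand{\zv}{{\bf z}}
\newcommand{\Bv}{{\bf B}}\newcommand{\Uv}{{\bf U}}\newcommand{\Yv}{{\bf Y}}
\newcommand{\Cc}{\mathcal{C}}\newcommand{\Dc}{\mathcal{D}}\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}\newcommand{\Qc}{\mathcal{Q}}
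\newcommand{\xm}{x_{\min}}\newcommand{\kb}{\bar\kappa}
\newcommand{\HS}{{\rm HS}}\newcommand{\ex}{{\rm e}}\newcommand{\im}{{\rm i}}

\title{The exact minimax error of compressed sensing\\ under speckle noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal with $n$ entries is multiplied by Gaussian speckle and observed through $m<n$ Gaussian measurements. It is known to lie within distortion $\delta$ of a compression code of rate $r$. Existing bounds on the recovery error are sharp at best up to constant factors, and these factors depend on a positive lower bound for the entries. We determine the exact limit of the minimax mean square error of the worst code, for every sampling ratio $\kappa\in(0,1)$, every positive rate, every distortion and every range of amplitudes, including ranges that contain zero. The limit is a single-letter formula. For amplitudes in $[0,1]$ and $\delta=0$, it behaves as $\frac{2}{3\sqrt3}(1-\kappa)^{3/2}\sqrt r/\kappa$ at small rates, whereas it is linear in $r$ when the amplitudes are bounded away from zero. We also determine the minimax error up to absolute constants for all finite $m<n$. This locates the transition between the two behaviors.
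\end{abstract}

\section{Introduction}
\subsection{Problem statement}
In coherent imaging, each pixel of the scene is multiplied by an independent random factor, called speckle, before the sensors mix the pixels. Zhou, Jalali and Maleki \cite{ZJM} studied the undersampled model
\begin{equation}\label{eq:model}
\yv=A(\xv\odot\wv),\qquad A\in\mathbb{R}^{m\times n},\quad m<n,
\end{equation}
where $\odot$ is the entrywise product, $\wv\sim\Nc(0,I_n)$, and $A$ is a known matrix with i.i.d.\ Gaussian entries. The scale of $A$ is irrelevant, and we take the entries to be $\Nc(0,1/n)$. We also normalize the largest amplitude to one, so that $\xv\in[\xm,1]^n$ with $0\le\xm<1$.

The main theorem of \cite{ZJM} concerns signals described by a compression code of rate $r$ and distortion $\delta$. For $m<n/4$, it bounds the error per pixel of maximum likelihood (ML) decoding by
\begin{equation}\label{eq:old}
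\rho_1\sqrt{(1+\epsilon)nr/m}+\rho_2\,\delta
\end{equation}
with high probability. The factors $\rho_1$ and $\rho_2$ are at least $\xm^{-12}$ and $\xm^{-18}$, and both diverge as $m/n\to1/4$. This leaves three questions.
\begin{enumerate}
\item What is the smallest error that can be guaranteed from $m/n$, $r$, $\delta$ and $\xm$?
\item What happens for $n/4\le m<n$, and for images with dark pixels, that is, when $\xm$ is small or zero?
\item Is the square root in \eqref{eq:old} necessary?
\end{enumerate}
We answer the first question exactly when $m/n$ and $r$ are fixed and $n\to\infty$, and up to absolute constants in general. Both answers cover all the cases in the second question. They show that the square root is necessary precisely when sufficiently dark pixels are allowed.

\subsection{Related work}
The paper \cite{ZJM} was followed by a correction \cite{ZJMc}, and \eqref{eq:old} is to be read with $m$ proportional to $n$; see the discussion in \cite{Multi}. Chen, Jana, Metzler, Maleki and Jalali \cite{Multi} removed the square root in that regime and allowed several looks. Xing, Jana and Maleki \cite{XJM} found the minimax rate for classes of covering dimension $k$, with additive noise and several looks. For model \eqref{eq:model} their rate is $nk\log n/m^2$. Chen, Yang, Liu, Jalali and Maleki \cite{PGD} attain it by preconditioned gradient descent, and \cite{Turb} adds phase distortion to the model. These results hold up to factors that depend on a fixed $\xm>0$. Zero entries are considered in \cite{XJM} for sparse signals whose nonzero entries are bounded below. To our knowledge, neither the exact error nor the sharp dependence on $\xm$ was known.

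For additive noise and i.i.d.\ signals, the mutual information of Gaussian compressed sensing is given by the replica formula, proved by Reeves and Pfister \cite{RP} and by Barbier, Macris, Dia and Krzakala \cite{BMDK}. A least favorable prior on a code is far from i.i.d., so we prove the version that we need (Lemma~\ref{lem:info}). Its proof combines the conditional central limit argument of \cite{RP} with the adaptive interpolation of Barbier and Macris \cite{BM}. Decorrelating a posterior by weak side information is also a known device \cite{Mon}. The largest estimation error of a code on a Gaussian channel was studied by Bustin and Shamai \cite{BS}. Our random coding step follows the soft covering argument \cite{HV}, and our finite-sample decoder uses Birg\'e's construction of estimators from tests \cite{Birge}.

\subsection{Notations and definitions}
Logarithms are natural and rates are in nats. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, $h$ for differential entropy and $I$ for mutual information. Also, $\mmse(\xv|D)=\E\|\xv-\E[\xv|D]\|^2$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. The letter $K$ denotes a constant that may change from line to line and never depends on $n$ or on the prior.

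\subsection{Paper organization}
Section~\ref{sec:ex} shows the effect of dark pixels in a simple case. Section~\ref{sec:struct} defines the minimax error, and Section~\ref{sec:scalar} defines the scalar problem that gives its limit. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conc} concludes, and the appendix evaluates the limit at small rates.

\section{An illustrative example}\label{sec:ex}
When $m<n$, a pixel cannot be separated from the others, and their speckle acts on it like additive noise of some variance $\lambda>0$. To see the consequence, suppose that $\ell$ pixels share an amplitude $x$ and that we observe independent $Y_i\sim\Nc(0,x^2+\lambda)$. The ML estimate is $\hat x=(\ell^{-1}\sum_iY_i^2-\lambda)_+^{1/2}$. As $\ell\to\infty$, the central limit theorem gives
\[
\E(\hat x-x)^2\sim\frac{(x^2+\lambda)^2}{2x^2\ell}\quad\text{if }x>0,\qquad
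\E(\hat x-x)^2\sim\frac{\lambda}{\sqrt{\pi\ell}}\quad\text{if }x=0 .
\]
A code with one bit per block has rate of order $1/\ell$. This suggests an error of order $r$ on bright pixels and of order $\lambda\sqrt r$ on dark ones. However, the interference $\lambda$ is produced by the bright pixels, so the hardest images must contain both kinds. The formula below accounts for this balance. The example is not used in the proofs.

\section{Structured signals}\label{sec:struct}
A code of rate $r$ is a nonempty set $\Cc\subset[\xm,1]^n$ with $|\Cc|\le\ex^{nr}$. Requiring codewords to lie in the cube costs nothing, since clipping does not increase distortion. The largest class of signals that $\Cc$ represents with distortion $\delta$ is
\[
\Qc(\Cc,\delta)=\Big\{\xv\in[\xm,1]^n:\ \min_{\cv\in\Cc}\|\xv-\cv\|^2\le n\delta\Big\}.
\]
The best guarantee that holds for all codes of rate $r$ and distortion $\delta$ is therefore
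\[
R_{n,m}(r,\delta)=\sup_{\Cc}\ \inf_{\hat\xv}\ \sup_{\xv\in\Qc(\Cc,\delta)}\ \frac1n\E\|\hat\xv(A,\yv)-\xv\|^2 .
\]
The decoder may depend on the code, and the expectation is over $A$ and $\wv$.

\section{Characterizing the scalar problem}\label{sec:scalar}
Fix $\kappa\in(0,1)$. Consider random variables $(T,C,X)$, where $C,X\in[\xm,1]$ and $T$ takes values in any standard Borel space. They stand for what the other pixels reveal, an entry of the codeword, and the entry of the signal. With independent standard Gaussians $W$ and $G$, and for a conditioning variable $S$ independent of $(W,G)$, define
\[
Y_l=XW+\sqrt l\,G,\qquad F(l|S)=h(Y_l|S)-\frac{1-\kappa}2\log l\qquad(l>0).
\]
Call $(T,C,X,\lambda)$, with $\lambda>0$, \emph{admissible} if $\E(X-C)^2\le\delta$ and
\begin{equation}\label{eq:adm}
F(\lambda|T)\le\min\{F(l|T),\ F(l|T,C)+r\}\quad\text{for all }l>0 .
\end{equation}
Thus $\lambda$ minimizes $F(\cdot|T)$, and revealing $C$ lowers the minimum by at most $r$. Set
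\begin{equation}\label{eq:Psi}
\Psi(\kappa,r,\delta)=\sup\big\{\mmse(X|Y_\lambda,T):\ (T,C,X,\lambda)\text{ admissible}\big\}.
\end{equation}

We will use the following facts. The difference $F(l|T)-F(l|T,C)=I(C;Y_l|T)$ is nonincreasing in $l$. The function $\mmse(X|Y_l,T)$ is continuous and nondecreasing in $l$. By de Bruijn's identity and the usual bounds on Fisher information,
\begin{equation}\label{eq:debruijn}
\frac1{1+l}\le2\,\frac{d}{dl}h(Y_l|S)\le\frac1l .
\end{equation}
Hence $F(l|T)\to\infty$ as $l\to\infty$, and every admissible $\lambda$ satisfies
\[
\lambda\le\lambda_0\triangleq(1-\kappa)/\kappa .
\]
The choice $X=C=1$, $\lambda=\lambda_0$ is always admissible.

\section{Main theoretical results}\label{sec:main}
\subsection{The exact error}
\begin{theorem}\label{thm:exact}
Fix $\kappa\in(0,1)$, $r>0$, $\delta\ge0$ and $\xm\in[0,1)$. If $n\to\infty$ and $m/n\to\kappa$, then
\[
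R_{n,m}(r,\delta)\longrightarrow\Psi(\kappa,r,\delta).
\]
\end{theorem}

In words, every code has a decoder with error at most $\Psi+o(1)$, and for some codes no decoder does better. For highly compressible signals the formula simplifies.

\begin{corollary}\label{cor:small}
Let $r\to0$ with $\kappa$ and $\xm$ fixed.
\begin{enumerate}
\item[(a)] If $\xm=0$, then
\[
\Psi(\kappa,r,0)=(1+o(1))\,\frac{2}{3\sqrt3}\,\frac{(1-\kappa)^{3/2}}{\kappa}\,\sqrt r .
\]
\item[(b)] If $\xm>0$, then $\Psi(\kappa,r,0)/r$ tends to the finite constant $\sup_X\mmse(X|Y_{\lambda_0})/I(X;Y_{\lambda_0})$, where the supremum is over nonconstant $X\in[\xm,1]$.
\end{enumerate}
\end{corollary}

\begin{remark}
The value in (a) is attained by images in which a fraction $(1-\kappa)/3$ of the pixels is nearly black and carries all the information, while the other pixels have full brightness. The assumption $\xm>0$ is described in \cite{Multi} as technical. The corollary shows that dropping it changes the order of the error.
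\end{remark}

\subsection{A bound for all sample sizes}
The next theorem allows all parameters to depend on $n$. In its statement and proof, $\kappa=m/n$, $\kb=1-\kappa$, and
\[
\varrho(r)=\frac r{\kappa^2}+\min\Big\{\frac{\kb^{3/2}\sqrt r}{\kappa},\ \frac{\kb^2r}{\kappa^2\xm^2}\Big\}.
\]
The last entry is read as $+\infty$ if $\xm=0$.

\begin{theorem}\label{thm:finite}
For all $1\le m<n$, $r\ge(\log2)/n$, $\delta\ge0$ and $\xm\in[0,1)$,
\[
R_{n,m}(r,\delta)\asymp\min\{(1-\xm)^2,\ \delta+\varrho(r)\}.
\]
Moreover, every code of rate $r$ has a decoder such that, for each $\xv\in[\xm,1]^n$ and $u\ge0$, with probability at least $1-6\ex^{-u}$,
\begin{equation}\label{eq:oracle}
\frac1n\|\hat\xv-\xv\|^2\lesssim\min_{\cv\in\Cc}\frac1n\|\xv-\cv\|^2+\varrho(r+u/n).
\end{equation}
\end{theorem}

\begin{remark}
The coefficient of $\delta$ is an absolute constant. The two entries of the minimum in $\varrho$ cross at $\xm^2=\sqrt{\kb r}/\kappa$. In the example of \cite{ZJM}, where $nr\asymp k\log n$ and $\delta=1/n$, the minimax error for $m\le n/2$ and $\xm\le1/2$ is of order
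\[
\min\Big\{1,\ \frac{\sqrt{nk\log n}}{m},\ \frac{nk\log n}{m^2\xm^2}\Big\}.
\]
For fixed $\xm>0$ this is the rate of \cite{XJM}.
\end{remark}

\begin{remark}
Both theorems concern the best decoder. We make no claim about the ML decoder of \cite{ZJM}, whose objective is undefined at codewords with fewer than $m$ nonzero entries. Our decoders are not computationally efficient.
\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{Preliminaries}
Write $\vv=\xv\odot\wv$. We use three auxiliary observations,
\[
\yv^\nu=A\vv+\sqrt\nu\,\zv,\qquad\Yv_l=\vv+\sqrt l\,\gv,\qquad\Uv_\gamma=\gamma\xv+\Bv'_\gamma ,
\]
where $\zv,\gv$ are standard Gaussian and $\Bv'$ is a Brownian motion, all independent. Lemma~\ref{lem:info} compares the information in $\yv^\nu$ with that in $\Yv_l$. The side channel $\Uv_\gamma$ converts information into estimation error, and Lemma~\ref{lem:side} removes it again. Lemma~\ref{lem:shift} removes the artificial noise $\nu$. We begin with known identities.

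\begin{lemma}[\cite{GSV,PP,VW}]\label{lem:known}
Let $\vv$ be a sub-Gaussian random vector, let $D$ be any side information, and let $\xi_s=s\vv+\Bv_s$, where $\Bv$ is an independent Brownian motion. Put $\ev_s=\vv-\E[\vv|D,\xi_s]$. Then
\begin{gather}
\frac d{ds}I(\vv;\xi_s|D)=\frac12\E\|\ev_s\|^2,\qquad
\frac d{ds}\E\|\ev_s\|^2=-\E\|\Cov(\vv|D,\xi_s)\|_\HS^2,\label{eq:immse}\\
\log\frac{p(\xi_s|\vv)}{p(\xi_s|D)}=\frac12\int_0^s\|\ev_t\|^2dt+\int_0^s\ev_t^Td\Bv_t .\label{eq:pointwise}
\end{gather}
\end{lemma}

Fix $\nu>0$ and let $\beta=m/n\le1$. For a prior on $\xv\in[0,1]^n$, define
\[
J(l)=\frac1nh(\Yv_l)+\Lambda(l),\qquad
\Lambda(l)=-\frac{1-\beta}2\log l+\frac\nu{2l}+\frac\beta2\log\frac\beta{\ex\nu}-\frac12\log(2\pi\ex).
\]
We write $J_z$ for this function under the prior conditioned on $Z=z$.

\begin{lemma}\label{lem:info}
The minimum of $J$ on $(0,\infty)$ is attained in $[\nu/\beta,(1+\nu)/\beta]$. Moreover:
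\begin{enumerate}
\item[(a)] Every prior satisfies $\frac1nI(\vv;\yv^\nu|A)\le\min J+(1+\nu^{-2})/\sqrt n$.
\item[(b)] For each $\epsilon>0$ there is $N=N(\epsilon,\nu)$ with the following property. For $n\ge N$ and every prior, there is a label $Z=Z(\xv)$ with at most $N$ values such that $\frac1nI(\vv;\yv^\nu|A,Z)\ge\E\min J_Z-\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_{k,s}$ consist of the first $k$ rows of $A$, the first $k$ entries of $\yv^\nu$, and $\xi_s=s\vv+\Bv_s$. Put
\[
\Phi(k,s)=\tfrac1nI(\vv;D_{k,s}),\qquad\ev=\vv-\E[\vv|D_{k,s}],\qquad M(k,s)=\tfrac1n\E\|\ev\|^2\le1 .
\]
Let $\av$ be the next row. Let $p$ be the density of $\av^T\ev+\sqrt\nu z_{k+1}$ given $(D_{k,s},\av)$, and let $q$ be the $\Nc(0,M+\nu)$ density. The expected second moment of $p$ is $M+\nu$, so
\[
n[\Phi(k+1,s)-\Phi(k,s)]=\tfrac12\log(1+M(k,s)/\nu)-\Gamma(k,s),\qquad\Gamma=\E\, D_{\rm KL}(p\|q)\ge0 .
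\]
Consider a path with $s_m\ge0$ and $s_k=s_{k+1}+\theta_k/n$, where $\theta_k>0$. By \eqref{eq:immse},
\begin{equation}\label{eq:path}
\Phi(m,s_m)-\Phi(0,s_0)=\sum_{k=0}^{m-1}\Big[\frac1{2n}\log\Big(1+\frac{M(k,s_{k+1})}\nu\Big)-\frac{\Gamma(k,s_{k+1})}n-\frac12\int_{s_{k+1}}^{s_k}M(k,s)\,ds\Big].
\end{equation}
The convex function $\phi(\theta)=\nu\theta-1-\log(\nu\theta)$ satisfies $\log(1+M/\nu)\le\theta M+\phi(\theta)$, with equality at $\theta=1/(\nu+M)$. Direct substitution gives
\[
J\big(1/(\beta\theta)\big)=\Phi(0,\beta\theta)+\beta\phi(\theta)/2 .
\]
The derivative in $\theta$ is $\frac\beta2(M(0,\beta\theta)+\nu-1/\theta)$. So the minimum is attained at some $\theta\in[1/(1+\nu),1/\nu]$, which proves the first claim. Taking $\theta=1/\nu$ shows that $\min J\le1/(2\nu)$.

For (a), let every $\theta_k$ equal the minimizer $\theta$. Since $M$ is nonincreasing in $s$, \eqref{eq:path} gives
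\[
\Phi(m,0)\le\min J+\frac{s_m}2+\frac\theta{2n}\sum_k[M(k,s_{k+1})-M(k,s_k)].
\]
Average over $s_m\in[0,n^{-1/2}]$. Each bracket has average at most $\theta/\sqrt n$, and (a) follows. We prove (b) in four steps.

\emph{Step 1: the path.} Take $s_m$ uniform on $[0,\eta]$ with $\eta\le1$, and $\theta_k=1/(\nu+M(k,s_{k+1}))$. The $k$th term of \eqref{eq:path} is then at least $(\phi(\theta_k)/2-\Gamma(k,s_{k+1}))/n$. Since $\theta_k$ is nondecreasing in $s_{k+1}$, the map $s_m\mapsto s_k$ is increasing and does not shrink distances. Hence $s_k$ has density at most $1/\eta$, and it lies in $[0,s_*]$ with $s_*=1+1/\nu$. Jensen's inequality for $\phi$ yields
\begin{equation}\label{eq:lowerPhi}
\Phi(m,0)\ge\min J-\frac\eta2-\frac1\eta\max_k\int_0^{s_*}\Gamma(k,s)\,ds .
\end{equation}

\emph{Step 2: bounding $\Gamma$.} Let $\ell=\|\ev\|^2/n$, and let $\ev'$ be an independent copy of $\ev$ given $D_{k,s}$. Put $\Delta=2\E|\ell-M|+\E|\ev^T\ev'|/n$. Integrating over $\av$ gives
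\[
\E\big|\E[\ex^{\im t\av^T\ev}|D_{k,s},\av]-\ex^{-t^2M/2}\big|^2
=\E\ex^{-t^2\|\ev-\ev'\|^2/2n}-2\E\ex^{-t^2(\ell+M)/2}+\ex^{-t^2M}\le t^2\Delta .
\]
By Plancherel's theorem, $\E\int(p-q)^2\le K\Delta$. Now write $\Gamma=\E\int(p\log(p/q)-p+q)\,du$ and fix $L\ge1$. For $|u|\le L$ the integrand is at most $(p-q)^2/q$. For $|u|>L$ it is at most $K(1+u^2)p+q$, because $p\le(2\pi\nu)^{-1/2}$. Both $\E p$ and $q$ have bounded fourth moments. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma\le K\big(\ex^{L^2/2\nu}\Delta+L^{-2}\big).
\end{equation}

\emph{Step 3: concentrated priors.} Let $\iota(k,s)=\log[p(D_{k,s}|\vv)/p(D_{k,s})]$, and define
\[
\omega=\sup_{k\le m,\ s\le s_*+1}\E|\iota(k,s)/n-\Phi(k,s)| .
\]
Fix $k$ and $\tau\in(0,1]$, and show the dependence on $s$ by a subscript. By \eqref{eq:pointwise} and It\^o's isometry, $\E|\int_s^{s+\tau}(\ell_t-M_t)dt|\le4\omega+2/\sqrt n$. For $t\ge s$ we have $\E\|\ev_t-\ev_s\|^2=n(M_s-M_t)$, so $\E|\ell_t-\ell_s|\le2\sqrt{M_s-M_t}$. Thus
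\[
\E|\ell_s-M_s|\le\frac{4\omega+2/\sqrt n}\tau+3\sqrt{M_s-M_{s+\tau}} .
\]
Monotonicity gives $\int_0^\infty(M_s-M_{s+\tau})ds\le\tau$, and \eqref{eq:immse} gives $\int_0^\infty\E(\ev_s^T\ev_s')^2ds\le n$. By the Cauchy--Schwarz inequality,
\[
\int_0^{s_*}\Delta\,ds\le K\Big(\frac{\omega+n^{-1/2}}\tau+\sqrt\tau\Big).
\]
Combine this with \eqref{eq:lowerPhi} and \eqref{eq:Gamma}, choosing $\eta$, then $L$, then $\tau$. We obtain $\omega_0=\omega_0(\epsilon,\nu)>0$ such that, for large $n$, every prior with $\omega\le\omega_0$ satisfies $\Phi(m,0)\ge\min J-\epsilon/2$.

\emph{Step 4: splitting a general prior.} Let $A_k$ and $\zv_k$ be the first $k$ rows of $A$ and $\zv$, and write $\Bv_s=\sqrt s\,\gv$. Then $\iota=-\log\int\ex^{-\mathsf H}P_{\vv}(d\vv')$, where $\dv=\vv-\vv'$ and
\[
\mathsf H=\frac{\|A_k\dv\|^2}{2\nu}+\frac{\zv_k^TA_k\dv}{\sqrt\nu}+\frac s2\|\dv\|^2+\sqrt s\,\gv^T\dv .
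\]
Given $\xv$, regard $\iota$ as a function of the standard Gaussian variables $(\wv,\sqrt nA_k,\zv_k,\gv)$. Its gradient is the posterior average of $\nabla\mathsf H$, and
\[
\|\nabla\mathsf H\|\le K\sqrt n\,(1+\|A\|)^2\Big(1+\frac{\|\dv\|+\|\zv\|+\|\gv\|}{\sqrt n}\Big)^2 .
\]
A posterior sample $\vv'$ has the same marginal law as $\vv$, so $\E\|\nabla\iota\|^2\le Kn$. Put $f_\xv(k,s)=\E[\iota(k,s)|\xv]/n$. The Gaussian Poincar\'e inequality gives $\E|\iota/n-f_\xv|\le K/\sqrt n$. Also $0\le f_\xv\le K$, by convexity of relative entropy.

Fix $\sigma\in(0,1)$. Choose a grid of at most $K/\sigma^2$ points such that each $(k,s)$ has a grid point $(k',s')$ with $0\le k'-k\le\sigma n$ and $0\le s'-s\le\sigma$. Under any prior, $\iota(k',s')-\iota(k,s)$ is a log-likelihood ratio with mean at most $K\sigma n$. Its negative part has mean at most one, so its absolute mean is at most $K\sigma n+2$.

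Let $Z$ list the integers $\lfloor f_\xv/\sigma\rfloor$ at the grid points. It has at most $N_0(\sigma,\nu)$ values. Under the prior conditioned on $Z$, the information density is $\iota_Z=\iota-\log[\Pr(Z|D_{k,s})/\Pr(Z)]$, and $\E|\iota_Z-\iota|\le2\log N_0$. Let $\omega_z$ be the value of $\omega$ for class $z$. Within a class, $f_\xv$ varies by at most $\sigma$ at each grid point. Hence
\[
\E\omega_Z\le K\sigma+\frac2n+2\sum_{\rm grid}\E|\iota_Z/n-f_\xv|\le K\sigma+o(1),
\]
uniformly over priors. For small $\sigma$ and large $n$, Markov's inequality gives $\Pr(\omega_Z>\omega_0)\le\epsilon\nu$. These classes contribute at most $\epsilon/2$ to $\E\min J_Z$, and Step 3 applies to the others.
\end{proof}

Side information of $o(n)$ nats can in general change an estimation error by order $n$. The next lemma shows that here its effect is offset by discarding $o(n)$ pixels and measurements.

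\begin{lemma}\label{lem:side}
Fix $\nu>0$, let $m/n\to\kappa\in(0,1)$, and let $0<\gamma_n\to0$. For any sequence of priors on $[0,1]^n$, there are sets $\Jc$ of $o(n)$ pixels such that
\[
\mmse(\xv|A,\yv^\nu)\le\mmse(\xv_{\Jc^c}|A',\yv',\Uv_{\gamma_n})+o(n).
\]
Here $\yv'=A'\vv_{\Jc^c}+\sqrt\nu\,\zv'$, the matrix $A'$ has $m-|\Jc|$ rows and i.i.d.\ $\Nc(0,1/n)$ entries, and $\zv'$ is standard Gaussian.
\end{lemma}

\begin{proof}
Write $\Uv=\Uv_{\gamma_n}$. Let $\pi$ be a uniform random permutation of the pixels, and let $D_0=(\pi,A,\yv^\nu)$. Given $D_{j-1}$, rotate its matrix and measurements by an orthogonal matrix, depending only on the direction of column $\pi(j)$, that maps this column to the positive first axis. The first rotated measurement is
\[
t_j=\alpha_jv_{\pi(j)}+\bv_j^T\vv^{(j)}+\sqrt\nu\,z_j',
\]
where $\vv^{(j)}$ omits the pixels $\pi(1),\dots,\pi(j)$. Let $D_j$ consist of $\pi$ and the other $m-j$ rows and measurements. By rotation invariance, these form a Gaussian system for $\vv^{(j)}$. Moreover, $n\alpha_j^2\sim\chi^2_{m-j+1}$, $\bv_j\sim\Nc(0,I/n)$, $w_{\pi(j)}$ and $z_j'$ are independent of each other and of $(D_j,\Uv,\xv,\vv^{(j)})$. The direction of the column is independent of all of these. So $D_{j-1}$ carries the same information about $(\xv,\Uv)$ as $(D_j,\alpha_j,\bv_j,t_j)$, and the chain rule gives
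\[
\sum_{j\le\lceil n\sqrt{\gamma_n}\rceil}I(\Uv;t_j|D_j,\alpha_j,\bv_j)\le I(\Uv;\xv)\le\gamma_nn/2 .
\]
Choose $j=o(n)$ whose term is at most $\sqrt{\gamma_n}/2$. Drop the index $j$, and put $\zeta=x_{\pi(j)}$. It suffices to prove that
\begin{equation}\label{eq:claim}
\mmse(\zeta|D,\alpha,\bv,t)\le\mmse(\zeta|D,\Uv,\alpha,\bv,t)+o(1).
\end{equation}
Indeed, the left side is at least $\mmse(\xv|A,\yv^\nu)/n$. The error on the right is the average of $\mmse(\xv_{\Jc^c}|A',\yv',\Uv)/(n-j+1)$ over $\Jc=\{\pi(1),\dots,\pi(j-1)\}$, so some $\Jc$ works.

For a continuous function $g$ on $[0,1]$ and $\theta\in\mathbb R$, define
\[
E(g,\theta)=\E\big|\E[g(\zeta)\ex^{\im\theta\bv^T\vv}|D,\Uv,\bv]-\E[g(\zeta)\ex^{\im\theta\bv^T\vv}|D,\bv]\big|^2 .
\]
Integrating $\ex^{\im\theta t}$ over $w_{\pi(j)}$ and $z'$ gives $\ex^{-\theta^2(\nu+\alpha^2\zeta^2)/2}\ex^{\im\theta\bv^T\vv}$. Since $\alpha^2\to\kappa$ in probability, Pinsker's inequality shows that $E(g_\theta,\theta)\to0$ for each $\theta$, where $g_\theta(x)=\ex^{-\kappa\theta^2x^2/2}$.

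We extend this to all $g$. Given $\vv$, the measurements in $D$ are i.i.d.\ $\Nc(0,\nu+\|\vv\|^2/n)$. So there is a function $q=q(D)\in[0,1]$ with $q-\|\vv\|^2/n\to0$ in probability. Put $\bar\vv=\sqrt q\,\vv/\|\vv\|$, using a fixed direction if $\vv=0$. Replacing $\vv$ by $\sqrt n\bar\vv$ changes $E(g,\theta)$ by $o(1)$. After this replacement, integration over $\bv$ produces the kernel $\ex^{-\theta^2\|\bar\vv-\bar\vv'\|^2/2}=\ex^{-\theta^2q}\ex^{\theta^2\bar\vv^T\bar\vv'}$. Expanding the exponential,
\[
E(g,\theta)=o(1)+\sum_{k\ge0}\frac{\theta^{2k}}{k!}\E\big[\ex^{-\theta^2q}N_k(g)\big],\qquad
N_k(g)=\big\|\E[g(\zeta)\bar\vv^{\otimes k}|D,\Uv]-\E[g(\zeta)\bar\vv^{\otimes k}|D]\big\|^2 .
\]
Here $0\le N_k(g)\le4\|g\|_\infty^2$. For any $\theta\ne0$, therefore, $E(g,\theta)\to0$ if and only if $\E N_k(g)\to0$ for every $k$. The latter condition does not involve $\theta$. The functions that satisfy it form a closed linear subspace of $C[0,1]$ containing $\ex^{-cx^2}$ for every $c>0$. By the Stone--Weierstrass theorem, this is the whole space. Thus $E(g,\theta)\to0$ for all $g$ and $\theta$.

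For $k=0,1,2$, let $p_k$ be the density of the measure $\E[\zeta^k1\{t\in\cdot\}|D,\Uv,\alpha,\bv]$, and define $\bar p_k$ likewise without $\Uv$. At frequency $\theta$, their Fourier transforms have mean square difference $\ex^{-\nu\theta^2}(E(x^kg_\theta,\theta)+o(1))$, and this is at most $4\ex^{-\nu\theta^2}$. Plancherel's theorem and dominated convergence give $\E\int(p_k-\bar p_k)^2\to0$. Since $\E t^2$ is bounded, also $\E\int|p_k-\bar p_k|\to0$. The two errors in \eqref{eq:claim} are $\E\int\min_{e\in[0,1]}(p_2-2ep_1+e^2p_0)$ and the same expression with $\bar p_k$. This proves \eqref{eq:claim}.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\nu\ge0$, $\beta\in(0,1]$ and $\tilde F(l|S)=h(Y_l|S)-\frac{1-\beta}2\log l+\frac\nu{2l}$. Suppose that $\E(X-C)^2\le\delta$ and that \eqref{eq:adm} holds for $\tilde F$ and all $l\le\lambda$. If $\epsilon>0$ and $(1-\kappa)\epsilon\ge\nu+|\kappa-\beta|\lambda$, then there is an admissible $(T,C',X',\lambda')$ with $X'\ge\sqrt{\epsilon/(1+\epsilon)}$ and
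\[
\mmse(X'|Y'_{\lambda'},T)^{1/2}\ge\mmse(X|Y_\lambda,T)^{1/2}-\sqrt\epsilon .
\]
\end{lemma}

\begin{proof}
The map $g(x)=\sqrt{(x^2+\epsilon)/(1+\epsilon)}$ sends $[\xm,1]$ into itself. It is injective and $1$-Lipschitz, and $|g(x)-x|\le\sqrt\epsilon$. Take $X'=g(X)$ and $C'=g(C)$, which preserves the distortion constraint. For $l>\epsilon$, the observation of $X'$ at level $(l-\epsilon)/(1+\epsilon)$ can be realized as $Y_l/\sqrt{1+\epsilon}$. In terms of $l$, and up to an additive constant, the function $F$ of the new triple is thus
\[
F^\circ(l|S)=h(Y_l|S)-\frac{1-\kappa}2\log(l-\epsilon),\qquad l>\epsilon .
\]
It tends to infinity at both ends. Let $\bar l$ minimize $F^\circ(\cdot|T)$ over $\{l\ge\lambda,\ l>\epsilon\}$. We check \eqref{eq:adm} for $F^\circ$ at $\bar l$.

For $l\ge\lambda$ it holds because $I(C;Y_l|T)\le I(C;Y_\lambda|T)\le r$. For $\epsilon<l<\lambda$ it follows from $F^\circ(\bar l|T)\le F^\circ(\lambda|T)$ and the hypothesis, because on this interval
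\[
2\frac d{dl}(F^\circ-\tilde F)=-\frac{1-\kappa}{l-\epsilon}+\frac{1-\beta}l+\frac\nu{l^2}\le\frac{\nu+(\kappa-\beta)l-(1-\kappa)\epsilon}{l^2}\le0 .
\]
Take $\lambda'=(\bar l-\epsilon)/(1+\epsilon)$. The last claim follows from $\bar l\ge\lambda$ and $|X'-X|\le\sqrt\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}: the upper bound}
Fix $\nu>0$. A decoder may add noise, so it may use $\yv^\nu$. The law of $(A,\yv^\nu)$ is continuous in $\xv$ in total variation, and $\Qc(\Cc,\delta)$ is compact. By the minimax theorem applied to finite nets,
\[
R_{n,m}(r,\delta)\le\sup_{\mathcal P_n}\mmse(\xv|A,\yv^\nu)/n,
\]
where $\mathcal P_n$ is the set of finitely supported priors on the sets $\Qc(\Cc,\delta)$.

Choose $0<\rho\le\min\{\kappa/2,1-\kappa\}$ with $2\rho(1+\nu)/\kappa\le\nu$. Let $S_n(\gamma)$ be the supremum of $\mmse(\xv|A,\yv^\nu,\Uv_\gamma)/n$ over $\mathcal P_n$ and over all numbers of rows $\beta n$ with $|\beta-\kappa|\le\rho$. We first show that, for each $\gamma>0$,
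\begin{equation}\label{eq:Sn}
\limsup_nS_n(\gamma)\le\Psi_\nu\triangleq\big(\sqrt{\Psi}+\sqrt{2\nu/(1-\kappa)}\big)^2 .
\end{equation}
Fix $\epsilon>0$ and take the label $Z$ of Lemma~\ref{lem:info}(b). Let $\lambda_z\le(1+\nu)/\beta$ minimize $J_z$, and put $\Yv=\Yv_{\lambda_Z}$.

\emph{Step 1: reduction to one pixel.} Condition on $Z=z$ and write $\lambda=\lambda_z$. Let $\cv$ be a codeword nearest to $\xv$, and let $i$ be a uniform random index. Set
\[
X=x_i,\qquad C=c_i,\qquad T=(i,Y_{\lambda,1},\dots,Y_{\lambda,i-1}).
\]
Then $\E(X-C)^2\le\delta$, and the chain rule gives $h(\Yv_\lambda)/n=h(Y_\lambda|T)$. For $l\le\lambda$, realize $\Yv_\lambda$ as $\Yv_l$ plus independent noise. The chain rule, data processing and $I(\cv;\Yv_l)\le nr$ give
\[
\tfrac1nh(\Yv_l)\le h(Y_l|T),\qquad\tfrac1nh(\Yv_l)\le r+\tfrac1nh(\Yv_l|\cv)\le r+h(Y_l|T,C).
\]
Since $J_z(\lambda)\le J_z(l)$, the hypothesis of Lemma~\ref{lem:shift} holds. Also $|\kappa-\beta|\lambda\le\nu$. Hence $\mmse(\xv|\Yv_\lambda)/n\le\mmse(X|Y_\lambda,T)\le\Psi_\nu$. Averaging over $z$, we get $\mmse(\xv|\Yv,Z)\le n\Psi_\nu$.

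\emph{Step 2: comparison of the channels.} Write $\Uv=\Uv_\gamma$. Apply Lemma~\ref{lem:info}(a) to the prior given $(Z,\Uv)$, bounding its minimum by the value at $\lambda_Z$. Subtracting the result from Lemma~\ref{lem:info}(b), we get for large $n$
\[
I(\Uv;\yv^\nu|A,Z)=I(\vv;\yv^\nu|A,Z)-I(\vv;\yv^\nu|A,Z,\Uv)\ge I(\Uv;\Yv|Z)-2\epsilon n .
\]
Subtract both sides from $I(\xv;\Uv|Z)$ and use \eqref{eq:immse}:
\[
\frac12\int_0^\gamma\mmse(\xv|A,\yv^\nu,Z,\Uv_t)\,dt\le I(\xv;\Uv|\Yv,Z)+2\epsilon n\le\frac\gamma2n\Psi_\nu+2\epsilon n .
\]

\emph{Step 3: removing the label.} Let $\Sigma_t=\Cov(\xv|A,\yv^\nu,\Uv_t)$. If a value of $Z$ has posterior probability $p$ and shifts the posterior mean by $\dv$, then $p\,\dv\dv^T\preceq\Sigma_t$. So revealing $Z$ lowers the error by at most $N\E\|\Sigma_t\|$. By \eqref{eq:immse}, $\int_0^\gamma\E\|\Sigma_t\|dt\le\sqrt{\gamma n}$. The error is nonincreasing in $t$, and therefore
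\[
S_n(\gamma)\le\Psi_\nu+4\epsilon/\gamma+N/\sqrt{\gamma n}.
\]
Letting $n\to\infty$ and then $\epsilon\to0$ proves \eqref{eq:Sn}.

\emph{Step 4: removing the side channel.} By \eqref{eq:Sn}, there is a sequence $\gamma_n\to0$ with $\limsup S_n(\gamma_n)\le\Psi_\nu$. Given priors in $\mathcal P_n$, take the sets $\Jc$ of Lemma~\ref{lem:side}. Replace the entries in $\Jc$ by $1$, in the signal and in all codewords. The new prior is again in $\mathcal P_n$. Its side channel and $m-|\Jc|$ noisy measurements can be generated from $(A',\yv',\Uv_{\gamma_n})$, using fresh columns and fresh speckle on $\Jc$. Lemma~\ref{lem:side} thus gives $\mmse(\xv|A,\yv^\nu)/n\le S_n(\gamma_n)+o(1)$. Hence $\limsup R_{n,m}\le\Psi_\nu$. Let $\nu\to0$. \qed

\subsection{Proof of Theorem \ref{thm:exact}: the lower bound}
\emph{Step 1: making the constraints strict.} Fix $\eta>0$ and an admissible quadruple with value greater than $\Psi-\eta$. By Lemma~\ref{lem:shift} with $\nu=0$ and $\beta=\kappa$, we may assume that $X\ge\tau$ for some $\tau>0$. With a small probability $p$, independently replace $(T,C,X)$ by $(*,1,1)$, where $*$ is a new symbol. This changes $F(l|S)$ into $(1-p)F(l|S)+pb(l)$, for $S=T$ and $S=(T,C)$, where
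\[
b(l)=\tfrac12\log(2\pi\ex(1+l))-\tfrac{1-\kappa}2\log l .
\]
The function $b$ is strictly decreasing on $(0,\lambda_0]$, and $\lambda\le\lambda_0$. From now on $F$ refers to the new triple. Its minimum $F_*=\min_lF(l|T)$ is attained at some $\bar\lambda\ge\lambda$. For $p$ small and $\lambda'<\lambda$ close to $\lambda$, we have $\mmse(X|Y_{\lambda'},T)>\Psi-\eta$ and $\E(X-C)^2\le(1-p)\delta$. Moreover, for some $c>0$,
\begin{equation}\label{eq:strict}
F(l|T)\ge F_*+c\quad(l\le\lambda'),\qquad F(l|T,C)+r\ge F_*+c\quad(l>0).
\end{equation}
The first inequality holds with $c=p(b(\lambda')-b(\lambda))$. The second holds with $c=pr$: use \eqref{eq:adm} and the monotonicity of $b$ for $l\le\lambda$, and $I(C;Y_l|T)\le(1-p)r$ for $l\ge\lambda$.

\emph{Step 2: a random code.} Draw $T_1,\dots,T_n$ i.i.d. Given these, draw $\lfloor\ex^{nr}\rfloor$ independent codewords from $\prod_iP_{C|T_i}$. Let $\Theta$ consist of the $T_i$ and the code. Choose a codeword $\cv$ uniformly, and draw $\xv$ from $\prod_iP_{X|T_i,c_i}$. By the law of large numbers, $\|\xv-\cv\|^2\le n\delta$ with probability tending to one. (If $\delta=0$, then $\xv=\cv$.) The loss is bounded, so for any $\gamma>0$ and $\Uv=\Uv_\gamma$,
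\begin{equation}\label{eq:RI}
R_{n,m}+o(1)\ge\frac1n\mmse(\xv|A,\yv,\Theta)\ge\frac2{\gamma n}I(\xv;\Uv|A,\yv,\Theta).
\end{equation}
Adding noise loses little information. Conditionally on $(A,\Theta)$, we have $h(\yv)\le h(\yv^\nu)$, and so
\[
I(\Uv;\yv)-I(\Uv;\yv^\nu)\le I(\xv;\yv|\yv^\nu)\le h(\yv^\nu|\xv)-h(\yv|\xv)\le\frac\nu{2\tau^2}\Tr\big((AA^T)^{-1}\big).
\]
The trace has mean $nm/(n-m-1)=O(n)$. Hence
\begin{equation}\label{eq:three}
I(\xv;\Uv|A,\yv,\Theta)\ge I(\xv;\Uv|\Theta)+I(\vv;\yv^\nu|A,\Uv,\Theta)-I(\vv;\yv^\nu|A,\Theta)-K\nu n,
\end{equation}
where $K$ does not depend on $\nu$. Lemma~\ref{lem:info}(a) and subadditivity of entropy give
\begin{equation}\label{eq:third}
\tfrac1nI(\vv;\yv^\nu|A,\Theta)\le h(Y_{\bar\lambda}|T)+\Lambda(\bar\lambda)+o(1).
\end{equation}

\emph{Step 3: the other two terms.} Let $U=\gamma X+\sqrt\gamma G'$ be the scalar side channel, and put
\[
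\bar h(l)=\min\{h(Y_l,U|T),\ r+h(Y_l,U|T,C)\}.
\]
The density $p_l(\Yv_l,\Uv|\Theta)$ is an average over the codewords. By the law of large numbers, the term of the true codeword is $\exp(-n[r+h(Y_l,U|T,C)+o_P(1)])$. Given $(\Yv_l,\Uv,T_1,\dots,T_n)$, the sum of the other terms has mean at most
\[
\prod_ip(Y_{l,i},U_i|T_i)=\exp(-n[h(Y_l,U|T)+o_P(1)]).
\]
By Markov's inequality, $\bar h(l)+\frac1n\log p_l(\Yv_l,\Uv|\Theta)\le o_P(1)$. This variable is bounded above, so for each fixed $l$,
\begin{equation}\label{eq:soft}
\E\big(\bar h(l)+\tfrac1n\log p_l(\Yv_l,\Uv|\Theta)\big)_+\to0 .
\end{equation}

Apply Lemma~\ref{lem:info}(b) to the prior given $(\Uv,\Theta)$. The label $Z$ constructed in its proof depends measurably on the prior. The bounds \eqref{eq:debruijn} also hold for $h(\Yv_l)/n$, so the functions $J$ are uniformly Lipschitz on compact subsets of $(0,\infty)$. At a cost of $\epsilon$, we may therefore replace the minimizer by a point $\hat l=\hat l(\Uv,\Theta,Z)$ of a fixed finite grid. Conditioning on $Z$ does not increase the information between $\vv$ and $\yv^\nu$. Thus
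\[
\tfrac1nI(\vv;\yv^\nu|A,\Uv,\Theta)\ge\tfrac1nh(\Yv_{\hat l}|\Uv,\Theta,Z)+\E\Lambda(\hat l)-2\epsilon .
\]
Now use $p_l(\cdot|\Uv,\Theta,Z)\le p_l(\cdot|\Uv,\Theta)/\Pr(Z|\Uv,\Theta)$, and sum \eqref{eq:soft} over the grid:
\[
h(\Uv|\Theta)+h(\Yv_{\hat l}|\Uv,\Theta,Z)\ge-\E\log p_{\hat l}(\Yv_{\hat l},\Uv|\Theta)-\log N\ge n\E\bar h(\hat l)-o(n).
\]
Also $I(\xv;\Uv|\Theta)=h(\Uv|\Theta)-nh(U|X)$. Insert these relations and \eqref{eq:third} into \eqref{eq:three}, and discard the positive term $\nu/(2\hat l)$ of $\Lambda(\hat l)$. Letting $n\to\infty$, then $\epsilon\to0$, then $\nu\to0$, we obtain
\[
\liminf_n\frac1nI(\xv;\Uv|A,\yv,\Theta)\ge\inf_{l>0}\Big[\bar h(l)-h(U|X)-\frac{1-\kappa}2\log l\Big]-F_* .
\]
We have $h(Y_l,U|S)-h(U|X)=h(Y_l|S)+I(X;U|Y_l,S)$, and the last term is nonnegative and nondecreasing in $l$. By \eqref{eq:strict}, the right side above is at least $\min\{c,I(X;U|Y_{\lambda'},T)\}$. Substitute in \eqref{eq:RI} and let $\gamma\to0$. By \eqref{eq:immse},
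\[
\liminf_nR_{n,m}\ge\mmse(X|Y_{\lambda'},T)>\Psi-\eta .
\]
Since $\eta$ was arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{thm:finite}}
Put $d=n-m$. We first estimate linear functionals of the intensities $x_i^2$.

\begin{lemma}\label{lem:lin}
There are statistics $L_\hv(A,\yv)$, linear in $\hv$, with the following property. Let $\hv\in[-1,1]^n$ have at most $k$ nonzero entries, let $\xv,\cv\in[0,1]^n$, and let $t\ge1/2$. With probability at least $1-6\ex^{-t}$,
\[
\Big|L_\hv-\sum_ih_ix_i^2\Big|\lesssim\frac{t+\sqrt t\min\{V_1,V_2\}}{\kappa^2},
\]
where $V_1=\kappa\|\hv\|$ and $V_2=\|\xv-\cv\|+\|\hv\odot\cv\|+\|\cv\|_\infty^2\|\hv\|\sqrt{\kb^2+\kb k/n}$.
\end{lemma}

\begin{proof}
The projection $P=A^T(AA^T)^{-1}A$ is uniformly distributed with rank $m$, and $P\vv$ is computable from $(A,\yv)$. Let $H=\diag(\hv)$. From $\E P_{11}^2=\frac{m(m+2)}{n(n+2)}$, $P^2=P$ and symmetry,
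\[
\E[PHP]=\alpha_1H+\alpha_2\Tr(H)I,\qquad\alpha_1=\frac{m(mn+n-2)}{n(n-1)(n+2)},\quad\alpha_2=\frac{md}{n(n-1)(n+2)} .
\]
Here $\kappa^2/2\le\alpha_1\le3\kappa^2$ and $\alpha_2\le\kappa\kb/n$. Put $\zeta=\alpha_2\Tr(H)/\kappa$ and $B=P(H-\zeta I)P$. Then $\E B=\alpha_1H$ and $\|B\|\le2$. Define $L_\hv=\vv^TB\vv/\alpha_1$, and let $B_\xv=\diag(\xv)B\diag(\xv)$.

We use two standard inequalities, each of which fails with probability at most $2\ex^{-t}$. Given $P$, we have $|\wv^TB_\xv\wv-\Tr B_\xv|\lesssim\sqrt t\|B_\xv\|_\HS+t\|B_\xv\|$ by the Hanson--Wright inequality \cite{RV}. A function of $P$ that is $1$-Lipschitz in $\|\cdot\|_\HS$ deviates from its mean by $\lesssim\sqrt{t/n}$ \cite[Ch.~5]{Meckes}. The functions $\Tr B_\xv$ and $\|B_\xv\|_\HS$ have Lipschitz constants at most $4\sqrt n$ and $4$. So the error of $L_\hv$ is $\lesssim(t+\sqrt t\,\E\|B_\xv\|_\HS)/\kappa^2$.

It remains to bound $\E\|B_\xv\|_\HS$. First, $\E\|B\|_\HS^2=\alpha_1\Tr((H-\zeta I)H)\le3V_1^2$. Second, $\|B_\xv-B_\cv\|_\HS\le4\|\xv-\cv\|$. With $Q=I-P$ we have $B=H-QH-HQ+QHQ-\zeta P$, so
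\[
\|B_\cv\|_\HS\le3\|\hv\odot\cv\|+\|\cv\|_\infty^2\big(\|QHQ\|_\HS+|\zeta|\sqrt n\big).
\]
The moment formula for $Q$ gives $\E\|QHQ\|_\HS^2\le(3\kb^2+\kb k/n)\|\hv\|^2$. Also $|\zeta|\sqrt n\le\kb\|\hv\|$. Hence $\E\|B_\xv\|_\HS\lesssim V_2$.
\end{proof}

\emph{Tests.} For distinct codewords $\cv,\cv'$, put $\Delta=\|\cv-\cv'\|$ and $\Dc=\{i:\max(c_i,c_i')^2\le\kb\}$. If $\kappa<1/2$, let $\Jc$ be the set of all pixels. Otherwise let $\Jc=\Dc$ if $\Dc$ carries at least half of $\Delta^2$, and let $\Jc=\Dc^c$ if it does not. Put $h_i=(c_i-c_i')/(c_i+c_i')$ on $\Jc$, with $0/0=0$, and $h_i=0$ elsewhere. Then $\|\hv\odot\cv\|\le\Delta$ and $\|\hv\|\le\min\{\sqrt{|\Jc|},\Delta/\xm\}$. Write $e=\|\xv-\cv\|$. We claim that $\sum_ih_ix_i^2$ has an estimate $L$ whose error, with probability at least $1-6\ex^{-t}$, is
\begin{equation}\label{eq:test}
\lesssim\frac t{\kappa^2}+\sqrt t\,(e+\Delta)+\frac{\sqrt t\,\kb}\kappa\min\Big\{\sqrt d,\frac\Delta\xm\Big\}.
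\end{equation}
In the first three cases below we take $L=L_\hv$.
\begin{itemize}
\item If $\kappa<1/2$, use $V_1$ and $\kb>1/2$.
\item If $\kappa\ge1/2$ and $\Jc=\Dc^c$, use $V_2$ and $\|\hv\|^2\le\Delta^2/\kb$.
\item If $\kappa\ge1/2$, $\Jc=\Dc$ and $|\Dc|\le2d$, use $V_2$ and $k/n\le2\kb$.
\item If $\kappa\ge1/2$, $\Jc=\Dc$ and $|\Dc|>2d$, project $\yv$ orthogonally to the columns outside $\Dc$. This leaves a Gaussian system with $|\Dc|$ pixels and $|\Dc|-d>|\Dc|/2$ measurements. Apply Lemma~\ref{lem:lin} to it. There $\|\cv_\Dc\|_\infty^2\le\kb$, so the last term of $V_2$ is at most $\kb\|\hv\|\sqrt{2d/|\Dc|}$.
\end{itemize}
The statistic $S(\cv,\cv')=L-\frac12\sum_ih_i(c_i^2+c_i'^2)$ is antisymmetric. The quantity that it estimates is
\[
\sum_ih_i(x_i^2-c_i^2)+\frac12\sum_{i\in\Jc}(c_i-c_i')^2\ge\frac{\Delta^2}4-2\Delta e-e^2 .
\]
Under \eqref{eq:test}, it follows that $S(\cv,\cv')>0$ whenever $\Delta^2>\Delta_0^2\triangleq K(e^2+n\varrho(t/n))$, for a large absolute constant $K$.

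\emph{The decoder.} Say that $\cv'$ beats $\cv$ if $S(\cv,\cv')\le0$. The radius of $\cv$ is its largest distance to a codeword that beats it, or zero if there is none. Let $\hat\xv$ be a codeword of smallest radius.

Now let $\cv$ be nearest to $\xv$, and take $t=nr+u$. By the union bound, the radius of $\cv$ is at most $\Delta_0$ with probability at least $1-6\ex^{-u}$. The radius of $\hat\xv$ is then also at most $\Delta_0$. Of two distinct codewords one beats the other, so $\|\hat\xv-\cv\|\le\Delta_0$. This proves \eqref{eq:oracle}. Since $\varrho(r+u/n)\le(1+2u)\varrho(r)$, integration over $u$ gives $R_{n,m}\lesssim\delta+\varrho(r)$. The bound $R_{n,m}\le(1-\xm)^2$ is trivial.

\emph{The lower bound.} We use Assouad's lemma \cite[Ch.~2]{Tsy} in the following form. Suppose that $k$ bits control disjoint blocks of pixels. Suppose that flipping a bit changes $\xv$ by squared distance $D$, and changes the law of the data by a relative entropy $\lesssim1$. Then every decoder has worst-case error per pixel $\gtrsim kD/n$.

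First take $k\le n$ blocks of $\lfloor n/k\rfloor$ pixels, each with amplitude $1$ or $1-\eta$, where $\eta\le\frac12\min\{\sqrt{k/n},1-\xm\}$. Set any remaining pixels to $1$. The entropy condition holds even if $\vv$ is observed, so the error is $\gtrsim\eta^2$. With $k=n$ and $\eta^2\le\delta$, a single codeword covers this family. With $k=\min\{n,\lfloor nr/\log2\rfloor\}$, the family is itself a code. Therefore
\begin{equation}\label{eq:low1}
R_{n,m}\gtrsim\min\{(1-\xm)^2,\delta+r\}.
\end{equation}
This suffices if $r>\kb/25$, since then $\varrho(r)\lesssim r$ for $\kappa\ge1/2$, and $r\gtrsim1$ for $\kappa<1/2$.

Suppose that $r\le\kb/25$, which implies $d\ge17$. Let $k=\lfloor nr/\log2\rfloor$ and $\ell=\lfloor d/(4k)\rfloor\asymp\kb/r$. Take $k$ blocks of $2\ell$ pixels, which cover between $d/4$ and $d/2$ pixels in all. Set the other $n'\ge m+d/2$ pixels to $1$. In each block, one half has intensity $\xm^2$ and the other has intensity $\xm^2+t$, in an order set by the bit. Here $t=\min\{1-\xm^2,\ d/(m\sqrt\ell)\}$.

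Rescale the columns $\av_i$ of $A$ to be standard Gaussian, and let $W$ be the sum of $\av_i\av_i^T$ over the $n'$ bright pixels. Neighboring signals give covariances $\Sigma,\Sigma'\succeq W$ for $\yv$. Their difference is $E=\sum_if_i\av_i\av_i^T$, where $\sum_if_i=0$ and $\sum_if_i^2=2\ell t^2$. The symmetrized relative entropy is
\[
\tfrac12\E\Tr(\Sigma^{-1}E\Sigma'^{-1}E)\le\tfrac12\E\Tr(W^{-1}EW^{-1}E)=\ell t^2\E\big[(\Tr W^{-1})^2+\Tr W^{-2}\big]\le\frac{2\ell t^2m^2}{(n'-m-1)(n'-m-3)}\lesssim1 .
\]
We used that each diagonal entry of $W^{-1}$ has the law $1/\chi^2_{n'-m+1}$. Since $(\sqrt{\xm^2+t}-\xm)^2\gtrsim\min\{t,t^2/\xm^2\}$, Assouad's lemma gives
\begin{equation}\label{eq:low2}
R_{n,m}\gtrsim\min\{\kb(1-\xm)^2,\ \varrho_2\},\qquad\varrho_2\triangleq\varrho(r)-r/\kappa^2 .
\end{equation}
If $\kappa<1/2$, then $\kb>1/2$ and $\varrho_2\gtrsim\min\{1,r/\kappa^2\}$. If $\kappa\ge1/2$ and $\xm>1/2$, then $\varrho(r)\lesssim r$. If $\kappa\ge1/2$ and $\xm\le1/2$, then $r/\kappa^2\lesssim r$ and $\varrho_2\lesssim\kb(1-\xm)^2$. In each case, \eqref{eq:low1} and \eqref{eq:low2} give the stated bound. \qed

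\section{Conclusions}\label{sec:conc}
We have found the best error guarantee that a rate and a distortion can provide in model \eqref{eq:model}. It is given exactly by \eqref{eq:Psi} in the proportional limit, and up to absolute constants by Theorem~\ref{thm:finite} at all sample sizes. Neither result needs a positive lower bound on the amplitudes, and dark pixels change the dependence on the rate from $r$ to $\sqrt r$. We have not determined the exact constant when $r$ or $m/n$ tends to zero together with $n$. Additive noise, multiple looks, and efficient decoders that attain $\Psi$ are also left open.

\appendix
We prove Corollary~\ref{cor:small}. Here $\delta=0$, so $C=X$, and constants may depend on $\kappa$. Every admissible quadruple has $\lambda\le\lambda_0$ and $I(X;Y_\lambda|T)\le r$.

\emph{A variance inequality.} If $X\ge0$ and $X^2\le u$, then
\begin{equation}\label{eq:var}
4\Var(X)^2\le\Var(X^2)\le4(\lambda+2u)^2I(X;Y_\lambda).
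\end{equation}
We may assume that $X$ is nonconstant. From $\E X\,\E X^3\ge(\E X^2)^2$ we get $\Cov(X,X^2)\ge\Var(X)\E X^2/\E X\ge2\Var(X)^{3/2}$. The Cauchy--Schwarz inequality then gives the left inequality. For the right one, let $S=X^2+\lambda$, $L=\lambda+u$ and $B=(L+u)^2$. For $|t|\le u/(2B)$, Hoeffding's lemma and the $\chi^2$ moment generating function give
\[
\log\E\ex^{t(Y_\lambda^2-\E S)}\le t^2\Big(\frac{u^2}8+\frac{L^2}{1-2|t|L}\Big)\le t^2\Big(\frac{u^2}8+L(L+u)\Big)\le Bt^2 .
\]
By the variational formula for relative entropy, $D_{\rm KL}(P_{Y_\lambda|X}\|P_{Y_\lambda})\ge t(S-\E S)-Bt^2$. Take $t=(S-\E S)/(2B)$ and average over $X$.

\emph{Upper bound in (a).} Fix $u\in(0,1)$. Condition on $T$, and let $I_T$ be the resulting information between $X$ and $Y_\lambda$. By \eqref{eq:var} with $1$ in place of $u$, we have $\Var(X^2|T)\le KI_T$. If $\E[X^2|T]>u/2$, then $\Var(X|T)\le2\Var(X^2|T)/u$. Otherwise $q=\Pr(X^2>u|T)\le KI_T/u^2$ by Chebyshev's inequality. Applying \eqref{eq:var} on the event $X^2\le u$ then gives $\Var(X|T)\le(\lambda+2u)\sqrt{(1-q)I_T}+q$. With $p=\Pr(X^2\le u)$, averaging over $T$ yields
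\begin{equation}\label{eq:appA}
\mmse(X|Y_\lambda,T)\le\E\Var(X|T)\le(\lambda+2u)\sqrt{pr}+Kr/u^2 .
\end{equation}
As a function of $\log l$, $F(l|X)$ has derivative $\frac12(\E\frac l{X^2+l}-1+\kappa)$ and second derivative in $[0,1/8]$. Admissibility gives $F(\lambda|X)\le F(\lambda|T)\le\inf_lF(l|X)+r$. So the derivative at $\lambda$ is at most $\sqrt r/2$ in absolute value. Consequently
\[
p\,\frac{\lambda(1-u)}{\lambda+u}\le\E\frac{\lambda(1-X^2)}{X^2+\lambda}=(1+\lambda)\E\frac\lambda{X^2+\lambda}-\lambda\le1-\kappa-\kappa\lambda+K\sqrt r .
\]
Multiplying by $\lambda^2$ and using $\lambda^3/(\lambda+u)\ge\lambda^2-\lambda u$, we get
\[
(\lambda+2u)^2p\le\lambda^2(1-\kappa-\kappa\lambda)+K(u+\sqrt r)\le\frac{4(1-\kappa)^3}{27\kappa^2}+K(u+\sqrt r).
\]
Taking $u=r^{1/6}$ in \eqref{eq:appA} proves the upper bound.

\emph{Lower bound in (a).} If $\lambda$ minimizes $F(\cdot|T)$ and $l$ minimizes $F(\cdot|X)$, then $(T,X,X,\lambda)$ is admissible whenever $r\ge I(X;Y_l|T)$. Let $T$ mark an event of probability $p=(1-\kappa)/3$. On this event let $X^2$ be uniform on $\{0,t\}$, and otherwise let $X=1$. Both $F(l|T)$ and $F(l|X)$ lie between $F_0(l)$ and $F_0(l)+\frac p2\log(1+t/l)$, where
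\[
F_0(l)=\tfrac12\log(2\pi\ex)+\tfrac{1-p}2\log(1+l)-\tfrac{1-\kappa-p}2\log l .
\]
The function $F_0$ tends to infinity at both ends and has the unique minimizer $\lambda_1=2(1-\kappa)/(3\kappa)$. So both minimizers tend to $\lambda_1$ as $t\to0$. The Gaussian maximum entropy bound gives $I(X;Y_l|T)\le pt^2/(16l^2)$. The laws $\Nc(0,\lambda)$ and $\Nc(0,\lambda+t)$ merge in total variation, so $\mmse(X|Y_\lambda,T)=(1+o(1))pt/4$. Taking $t=(1-o(1))4\lambda_1\sqrt{r/p}$ gives $\Psi\ge(1-o(1))\lambda_1\sqrt{pr}$, as claimed.

\emph{Part (b).} Denote the supremum by $K_*$. It is finite by \eqref{eq:var} and $\Var(X)\le\Var(X^2)/(4\xm^2)$. Since $\lambda\le\lambda_0$,
\[
\mmse(X|Y_\lambda,T)\le\mmse(X|Y_{\lambda_0},T)\le K_*I(X;Y_{\lambda_0}|T)\le K_*r .
\]
Conversely, let $T$ mark an event of probability $p$ on which $X$ has a given nondegenerate law, and let $X=1$ otherwise. Both $F(l|T)$ and $F(l|X)$ are within $p\log(1/\xm)$ of $b(l)$, so their minimizers tend to $\lambda_0$ as $p\to0$. The error and the sufficient rate $I(X;Y_l|T)$ are then $(1+o(1))p$ times the error and the information of the given law at $\lambda_0$. Hence $\liminf\Psi/r\ge K_*$. \qed

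\end{document}
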